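# On the irreducibility of the self-similarity reduction of the mKdV-sinh-Gordon hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-similarity reduction of the mixed mKdV-sinh-Gordon hierarchy is Kudryashov's hierarchy, whose $n$-th member has order $2n+2$. When one of its two exponential terms is absent, it is solved through the second Painlevé hierarchy. We prove that this is the only case in which the order can be lowered. If both terms are present, every solution has transcendence degree $0$ or $2n+2$ over every differential field containing $\mathbb C(z)$, and the only algebraic solutions are two constants. All other solutions are therefore new transcendental functions. This proves Kudryashov's conjecture on the fourth-order equation and extends it to all orders.

## 1. Introduction

The mKdV and sinh-Gordon flows commute, and their sum is a mixed integrable model which goes back to [1]. This model and its higher analogues have the self-similarity reduction [2, 3]

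$$
\frac{d}{dz}\Big(\frac{d}{dz}+y'\Big)\mathcal L_n\Big[y''-\tfrac12y'^2\Big]-(zy')'+\beta e^y+\delta e^{-y}=0. \tag{1}
$$

Here $\beta,\delta\in\mathbb C$, and the $\mathcal L_n$ are the weighted homogeneous Lenard polynomials,

$$
\mathcal L_{n+1}'=\mathcal L_n'''+2u\mathcal L_n'+u'\mathcal L_n,\qquad \mathcal L_0[u]=1 .
$$

The first member is

$$
y''''-\tfrac32y'^2y''-(zy')'+\beta e^y+\delta e^{-y}=0. \tag{2}
$$

Kudryashov [4] introduced this hierarchy and proposed (2) as a source of new transcendental functions. Ruy [3] treated the mKdV-Liouville case $\delta=0$. He obtained solutions of (1) from the second Painlevé hierarchy, including the general solution of (2), so the conjecture fails in that case.

For $\beta\delta\ne0$ the associated linear problem has two ramified irregular singularities. When $n=1$ it has the type $\frac52+\frac32$ of a degenerate Garnier system [5]. The Hamiltonian structure of ramified systems is studied in [5, 6], and algebraic solutions of irregular Garnier systems are classified in [7]. Irreducibility of second-order Painlevé equations was established by the methods of Nishioka and Umemura [8, 9], and is interpreted as strong minimality in [10]. Casale and Weil [11] gave a Galoisian criterion for the general solution of a second-order equation. We know of no irreducibility result for (1), even for its general solution.

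We regard (1) as a rational differential equation for $e^y$, and we decide the question for all orders, all parameters and all solutions.

**Theorem 1.** *Let $n\ge1$ and $\beta\delta\neq0$.*

1. *Let $K\supset\mathbb C(z)$ be a differential field. For every solution of (1) in a differential extension of $K$, the field $K(e^y,y',y'',\dots)$ has transcendence degree $0$ or $2n+2$ over $K$. That is, (1) is strongly minimal.*
2. *The only solutions with $e^y$ algebraic over $\mathbb C(z)$ are the two constants $e^y=\pm\sqrt{-\delta/\beta}$.*
3. *No other solution lies in a finite tower of differential fields over $\mathbb C(z)$ in which each step is strongly normal or has transcendence degree at most $2n+1$.*

*If $\beta\delta=0$, statement 1 is false.*

The towers in statement 3 allow linear equations of any order, abelian functions, and all algebraic differential equations of order below $2n+2$. In particular they allow the six Painlevé equations.

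The proof constructs a formal solution which satisfies no algebraic relation, and then shows that every invariant variety of positive dimension contains it. Several tools come from earlier work. Degeneration by weights is used in [9], and variational equations along an algebraic solution in [11]. The compactification follows Simpson [12, 13], and the localisation is Bott's [14], with the multiplicities of [15]. The dimension estimate in Lemma 2 is of the Lefschetz type familiar for divisors with Stein complement (compare [16]).

## 2. Invariant varieties of the reduced hierarchy

Assume $\beta\delta\ne0$ and put

$$
g=n+1,\quad v=y',\quad w=-2\delta e^{-y},\quad \bar w=2\beta e^y,\quad s=-4\beta\delta .
$$

The bar does not denote conjugation. With $\mathcal L_k=\mathcal L_k[v'-v^2/2]$, equation (1) becomes

$$
\mathcal L_n'+v\mathcal L_n-zv=\alpha,\quad \alpha'=\tfrac12(w-\bar w),\quad w'=-vw,\quad \bar w'=v\bar w,\quad w\bar w=s. \tag{3}
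$$

The first equation begins with $v^{(2n)}$. Let $M$ be the affine variety of dimension $2g$ with coordinates $v,\dots,v^{(2n-1)},\alpha,w,\bar w$, subject to $w\bar w=s$. Then (3) extends the derivation of $K$ to a derivation $D$ of $K[M]$. We give $v^{(i)}$ weight $i+1$, $\alpha$ weight $2g-1$, and $w,\bar w$ weight $2g$.

Call an irreducible subvariety $W\subset M$ *invariant* if its ideal is $D$-stable. The Zariski closure of a solution is invariant, and its dimension is the transcendence degree of the solution. So statement 1 says that an invariant variety of positive dimension equals $M$.

To obtain a Lax pair, set

$$
U=\sum_{k=0}^n\mathcal L_k\lambda^{g-k}-z\lambda+w,\qquad V=U'+vU,\qquad \bar U=U-2V'/\lambda .
$$

The polynomials $U,\bar U$ are monic of degree $g$ with constant terms $w,\bar w$, and $V=v\lambda^g+\dots+(\alpha-1)\lambda$. The Lenard operator factors as $(D-v)D(D+v)$. Together with (3), this gives $\bar U'=v\bar U-V-2\lambda$. These relations are the case $\hbar=1$ of

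$$
A'=[B,A]-4\hbar\lambda^2\partial_\lambda B,\qquad
A=\begin{pmatrix}-V&U\\ \lambda\bar U&V\end{pmatrix},\quad
B=\frac12\begin{pmatrix}-v&1\\ \lambda&v\end{pmatrix}. \tag{4}
$$

The polynomial $f=-\det A=V^2+\lambda U\bar U$ satisfies $f'=-2\lambda^2U$. By homogeneity of the $\mathcal L_k$,

$$
f=\lambda^{2g+1}-2z\lambda^{g+2}+O(\lambda^{g+1})\ \text{ at }\infty,\qquad f=s\lambda+O(\lambda^2)\ \text{ at }0. \tag{5}
$$

### 2.1. From the constant solution to a generic formal solution

At a constant $v=a$ we have $\mathcal L_k=b_ka^{2k}$, where $b_k=\binom{-1/2}{k}$. Perturb $v$ by an exponential $\dot v$ with exponent $\kappa$. The Lenard relation gives

$$
\dot{\mathcal L}_{k+1}=(\kappa^2-a^2)\dot{\mathcal L}_k+(\kappa-a)\mathcal L_k\dot v .
$$

Hence the linearisation of the left side of the first equation in (3) has symbol

$$
Q(\kappa)=\sum_{k=0}^nb_ka^{2k}(\kappa^2-a^2)^{n-k}-z. \tag{6}
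$$

Let $q(\kappa)$ be its value at $a=1$, $z=0$. For $j\in\mathbb Z$ put $Q_j=Q(ja)=q(j)a^{2n}-z$. Theorem 2 of Appendix A gives $q(j)\neq0$.

**Proposition 1.** *There are a continuous derivation $D$ of $K[w^{\pm1}]((1/a))$, extending that of $K$, and an injective differential $K$-homomorphism*

$$
\Phi:K[M]\longrightarrow K[w^{\pm1}]((1/a))
$$

*such that $Da=O(1/a)$ and*

$$
\Phi(w)=w,\quad \Phi(v)=a+O(1),\quad \Phi(v^{(i)})=O(a^i)\ \ (i\ge1),\quad \Phi(\alpha)=b_na^{2n+1}-za .
$$

*Proof.* Grade $R=\mathbb C[a,z][Q_j^{-1}:j\in\mathbb Z]$ by $\deg a=1$ and $\deg z=2n$. Let $T$ be the domain of series $\sum_{k\le k_0}t_k$ with $t_k\in R_k[w^{\pm1}]$. Here $w$ has degree $0$ and $\bar w=s/w$.

Put $\alpha=b_na^{2n+1}-za$, so that $\partial\alpha/\partial a=Q_0$. Any series $v=a+(\text{degree}\le0)$ defines a derivation of $T$ by

$$
Dz=1,\qquad Da=\frac{a+(w-\bar w)/2}{Q_0},\qquad Dw=-vw .
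$$

All equations in (3) except the first then hold. The leading part of $D$ is $-aw\,\partial_w$, of degree $1$.

For $v=a$, the error in the first equation has degree at most $2n$. Add $tw^j$ to $v$, with $t\in R_k$ and $k\le0$. The error changes by $Q_jtw^j$ plus terms of degree less than $k+2n$. The accompanying change of $D$ affects only these lower terms, since $w\partial_wv$ has degree at most $0$. As $Q_j$ is invertible, descending induction gives a unique $v$ solving (3). We obtain a differential homomorphism $\mathbb C[z][M]\to T$. Let $I_0$ be its kernel.

The expression $\mathcal L_n'+v\mathcal L_n$ is odd in $v$ [3, (A.6)]. By uniqueness, the involution $(a,w)\mapsto(-a,\bar w)$ of $T$ sends $v$ to $-v$, and it commutes with $D$. Fix $w_0$ with $w_0^2=s$. Evaluation at $a=0$, $w=w_0$ is a homomorphism $T\to\mathbb C((1/z))$ which is invariant under the involution. It therefore kills $\alpha$, $v$ and all derivatives of $v$.

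Thus the invariant variety defined by $I_0$ over $\mathbb C(z)$ contains the constant solution $w=\bar w=w_0$. It has positive dimension, because $v\notin I_0$. Its tangent cone at the constant solution is defined by a differential ideal. That ideal corresponds to a cone of the same dimension in the solution space of the variational equation

$$
\eta^{(2g)}-(z\eta')'+w_0\eta=0, \tag{7}
$$

and the cone is stable under the differential Galois group. By Theorem 3 this group is $Sp_{2g}(\mathbb C)$, which is transitive on nonzero vectors. The cone is therefore the whole space, and $I_0=0$.

Finally, expand each $Q_j^{-1}$ at $a=\infty$. This embeds $T$ in $\mathbb C[z,w^{\pm1}]((1/a))$, since a term $z^ia^j$ determines the degree $j+2ni$ from which it came. Extending scalars from $\mathbb C(z)$ to $K$ preserves injectivity. The estimates follow from the construction. ∎

*Example.* For equation (2) the series begins

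$$
v=a+\frac{2a(w+\bar w)}{(3a^2+2z)(a^2+2z)}+\cdots .
$$

### 2.2. Compactification of an invariant variety

Let $W\subset M$ be invariant of dimension $d>0$. We may take $K$ to be the algebraic closure of a finitely generated differential extension of $\mathbb C(z)$. Then $K$ is abstractly isomorphic to $\mathbb C$. We fix an isomorphism, so that varieties over $K$ become complex varieties, and we write $\partial_K$ for the derivation of $K$.

**The moduli space.** Let $\mathcal N$ classify the following data $(\hbar,\mathcal E,\nabla,\ell)$.

- $\mathcal E$ is an $SL_2$-bundle on the $\lambda$-sphere.
- In local frames $\nabla=4\hbar\lambda^2\partial_\lambda+A$. The matrix $A$ is traceless and holomorphic for finite $\lambda$. At infinity it has a pole of order $g+1$, and $f=-\det A=\lambda^{2g+1}+O(\lambda^{2g})$.
- $\ell$ is a line in the fibre $\mathcal E_0$ with $A(0)\ell=0$.

A change of frame alters $f$ by $O(\lambda^{g+1})$ at infinity and by $O(\lambda^2)$ at zero, so conditions (5) are intrinsic.

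Since $f$ has odd degree, $\nabla$ has no invariant line subbundle. Stable modules over a sheaf of rings of differential operators have a quasi-projective moduli space [12, Theorem 4.7], and this gives $\mathcal N$. The only automorphisms are $\pm1$. We treat $\mathcal N$ and its quotients as possibly singular orbifolds, and use rational cohomology.

The leading coefficient of $A$ at infinity is a nonzero nilpotent. Let $\ell_\infty$ be its kernel. Choose a splitting $\mathcal E=\mathcal O(m)\oplus\mathcal O(-m)$, $m\in\mathbb Z$, with $\ell_\infty$ in the second summand. After a constant diagonal gauge transformation, the matrix of $\nabla$ on the affine line satisfies

$$
\deg A_{11}\le g,\qquad A_{12}\text{ monic of degree }g+2m,\qquad A_{21}\text{ monic of degree }g+1-2m. \tag{8}
$$

The open set where $m=0$ and $\ell\ne\ell_\infty$ is the space of matrices $A$ of the form in (4). We call it the *affine chart*.

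The coordinates $w,\bar w$ extend to sections of $\ell^{2}$ and $\ell^{-2}$ on $\mathcal N$. They are the maps $\mathcal E_0/\ell\to\ell$ and $\ell\to\mathcal E_0/\ell$ induced by $A(0)$ and $\partial_\lambda A(0)$. Their product is the coefficient of $\lambda$ in $f$.

For $\hbar=0$, the polynomial $f$ is independent of the frame. The pairs $(\mathcal E,\nabla)$ with a given $f$ form the compactified Jacobian of the integral curve $\mu^2=f$ [17], and these are projective in families [18]. Hence $f$ is a proper map on $\{\hbar=0\}\subset\mathcal N$. The line bundle

$$
\Theta=\big(\det R\Gamma(\mathcal E(-1))\big)^{-1}
$$

is the theta bundle, which is ample on each compactified Jacobian [19]. On all of $\mathcal N$ it has a section vanishing exactly where $\mathcal E$ is nontrivial.

**The flow.** Choose a frame at infinity and put $\phi=\frac12\lambda^{-g}A$. Deform $\mathcal E$ to first order in $t$ by declaring a section $\psi$ regular at infinity when $(1+t\phi)\psi$ is regular in the old sense. Keep $\nabla$ and $\ell$ unchanged over the affine line.

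At infinity $A$ changes by $-4t\hbar\lambda^2\partial_\lambda\phi=O(\lambda^2)$, which preserves the defining conditions because $g\geq2$. A different frame changes $\phi$ by a regular endomorphism. We thus obtain a vector field $\xi$ on $\mathcal N$, together with a lift to the line bundle $\ell$. In the affine chart $\phi-B$ is regular at infinity, so there $\xi$ is the flow (4).

**Scaling.** Let $t\in\mathbb C^*$ act by substituting $\lambda/t^2$ for $\lambda$ and multiplying $\nabla$ by $t^{2g+1}$. This induces the weights fixed above. It gives $\hbar$ weight $2g-1$ and $\xi$ weight $1$. Every orbit has a limit as $t\to0$: in (8), $A_{11}$ tends to zero, the monic entries tend to their leading monomials, and $\ell$ has a limit in $\mathbb P^1$.

Embed $W$ in $\{\hbar=1\}$ by (4). Let $Z\subset\mathbb C\times\mathcal N$ be the closure of

$$
\{(\epsilon,\epsilon\cdot P):\epsilon\ne0,\ P\in W\},
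$$

and give $\epsilon$ weight $1$. The moduli problem is defined over $\mathbb Q$, so $\partial_K$ acts on $\mathcal N$. The variety $Z$ is invariant under $\xi+\epsilon\partial_K$, since this derivation equals $\epsilon D$ on a dense subset.

By (4), the coefficients of $A$ and the scaled coordinates of $M$ are polynomials in one another and in $\epsilon$. In the affine chart, $Z$ therefore lies in the variety with these coordinates and $\epsilon$, subject only to $w\bar w=s\epsilon^{4g}$. At $\epsilon=0$ the flow is (3) with $z=s=0$.

We use Simpson's theorem [13, Theorem 11.2]. Suppose that $\mathbb C^*$ acts on a quasi-projective variety with a linearised ample bundle, that the fixed locus is compact, and that all limits $t\to0$ exist. Then the points without a limit as $t\to\infty$ form an open set with a compact separated quotient.

For $Z$, the points having a limit as $t\to\infty$ form the compact set

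$$
Z_{\rm nil}=\{\epsilon=0,\ f=\lambda^{2g+1}\}.
$$

The theorem applies to the normalisation of $Z$, which carries a linearised ample bundle, and the conclusion descends to $Z$. Hence

$$
\overline W=(Z\setminus Z_{\rm nil})/\mathbb C^*
$$

is compact of dimension $d$. Let $\Delta=\{\epsilon=0\}$ be its boundary divisor. The components of $\Delta$ are invariant under $\xi$. On them $\xi$ is a holomorphic vector field with values in $\mathcal O(\Delta)$, and it lifts to both $\ell$ and $\mathcal O(\Delta)$.

**Lemma 1.** *The only possible zero of $\xi$ on $\Delta$ is the point $p$ of the affine chart given by*

$$
v=1,\qquad v'=\dots=v^{(2n-1)}=w=\bar w=0,\qquad \alpha=b_n .
$$

*Proof.* At a zero on $\Delta$, the field $\xi$ is tangent to a scaling orbit. At $\hbar=0$ it preserves $f$, whereas scaling moves every $f\neq\lambda^{2g+1}$. So $\xi$ vanishes on $\mathcal N$ at that point.

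The deformation defining $\xi$ is then trivial. This means that there is a traceless polynomial matrix $\phi_+$ which commutes with $A$, preserves $\ell$, and makes $\phi-\phi_+$ regular at infinity. Necessarily $\phi_+=\gamma A$ for a rational function $\gamma\sim\frac12\lambda^{-g}$.

By (8), the off-diagonal entries of $\phi_+$ have degrees $2m$ and $1-2m$, so $m=0$. Its upper right entry is then $\frac12$, so $\ell\neq\ell_\infty$. The point thus lies in the affine chart and is an equilibrium of (3) with $z=s=0$. These equilibria are $Z_{\rm nil}$-points with $v=0$ and the scaling orbit of $p$. ∎

Let $h=[\Delta]$ and $\sigma=c_1(\ell)$.

**Lemma 2.** *Some monomial of degree $d$ in $h$ and $\sigma$ has nonzero integral over $\overline W$.*

*Proof.* The universal bundle $\mathcal E$ lives on a $\mathbb P^1$-bundle $\pi$ over $\overline W$. Put $\theta=\pi_*c_2(\mathcal E)$. By Grothendieck–Riemann–Roch, $\theta$ restricts to $c_1(\Theta)$ on $\overline W\setminus\Delta$ and on the compactified Jacobians.

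Since $\lambda$ has weight $2$, the classes of the sections $\lambda=0$ and $\lambda=\infty$ differ by $\pm2\pi^*h$. Therefore

$$
\pm2h\theta=c_2(\mathcal E_0)-c_2(\mathcal E_\infty)=-\sigma^2+c_1(\ell_\infty)^2 .
$$

The leading coefficient of $A$ is a homogeneous isomorphism $\ell_\infty^{-1}\to\ell_\infty$, so $c_1(\ell_\infty)\in\mathbb Qh$. We conclude that

$$
h\theta\in\mathbb Q\sigma^2+\mathbb Qh^2. \tag{9}
$$

Let $S$ be a resolution of $\overline W\setminus\Delta$. By Theorem 5 of Appendix B, $\Theta$ has a holomorphic connection on $S$. Its curvature is a holomorphic $2$-form representing a nonzero multiple of $\theta$. Also $\sigma|_S=0$, because $w$ has no zero on $S$. Hence

$$
(\theta-t\sigma)^r|_S=0\qquad\text{whenever }2r>d,\ t\in\mathbb Q. \tag{10}
$$

The boundary $\Delta$ is not empty. Otherwise, take a complete curve in $\overline W$ which meets $W$. The connection forces $\Theta$ to have degree zero on this curve, so $\mathcal E$ is trivial along it. But the locus where $\hbar=1$, (5) holds and $\mathcal E$ is trivial is affine. Indeed, $\ell=\ker A(0)$ is determined there, and the remaining triangular gauge freedom in (8) is fixed by requiring $\deg A_{11}<g$. This is a contradiction.

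The coefficients of $f$ map $\Delta$ to a weighted projective space, and $h|_\Delta$ is the pullback of an ample class. Let $k-1$ be the dimension of the image, and put $r=d-k$. For small $t>0$ the class $\theta-t\sigma$ is ample on the fibres. Thus

$$
\int_{\overline W}(\theta-t\sigma)^rh^k=\int_\Delta(\theta-t\sigma)^rh^{k-1}>0. \tag{11}
$$

On the other hand, $h^k|_\Delta=0$. So $h^k$ comes from a compactly supported class on $\overline W\setminus\Delta$. If $2r>d$, then (10) would make (11) vanish. Hence $r\le k$. By (9), the class

$$
(\theta-t\sigma)^rh^k=(h\theta-th\sigma)^rh^{k-r}
$$

is a polynomial of degree $d$ in $h$ and $\sigma$, and (11) proves the lemma. ∎

### 2.3. From an invariant variety to the formal solution

**Proposition 2.** *The ideal of $W$ is contained in the kernel of $\Phi$.*

*Proof.* Near $p$ take the coordinates

$$
\epsilon=1/v,\qquad w_1=\epsilon^{2g}w,\qquad w_2=\epsilon^{2g}\bar w,
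$$

together with $x_i=\epsilon^{i+1}v^{(i)}$ for $1\le i<2n$ and $x_{2n}=\epsilon^{2n+1}\alpha-b_n$. The completed ambient local ring is

$$
\mathcal O=K[[x,w_1,w_2,\epsilon]]/(w_1w_2-s\epsilon^{4g}).
$$

Let $\mathfrak m$ be its maximal ideal and $I$ the ideal of $\overline W$, which is the unit ideal if $p\notin\overline W$. Both are stable under $\epsilon D$.

*A grading.* The derivation $\epsilon D$ acts $K$-linearly on $\mathfrak m/\mathfrak m^2$. Its eigenvalues are $0,-1,1$, coming from $\epsilon,w_1,w_2$, and the roots $\kappa_1,\dots,\kappa_{2n}$ of $q$.

On each $\mathcal O/\mathfrak m^j$, the operator $\epsilon D$ is annihilated by a polynomial whose roots are sums of these numbers. Its generalised eigenspaces therefore define a multiplicative topological grading of $\mathcal O$, for which every stable ideal is homogeneous. By Theorem 2 the grading group is

$$
\mathbb Z\oplus\Gamma,\qquad \Gamma=\sum_i\mathbb Z\kappa_i .
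$$

Choose a coefficient field in degree zero, again written $K$, and choose new coordinates $x_i$ homogeneous of degree $\kappa_i$. The ideals $(\epsilon),(w_1),(w_2)$ are stable. After multiplication by units, their generators are homogeneous of degrees $0,-1,1$ and satisfy the same relation. We claim that

$$
I\subset(x_1,\dots,x_{2n}). \tag{12}
$$

*The local contribution if (12) fails.* The part of $\mathcal O$ with $\mathbb Z$-degree zero is $\mathcal O'=K[[x,\epsilon]]$. Every element homogeneous for the $\mathbb Z$-degree is an element of $\mathcal O'$ times a power of $w_1$ or $w_2$. The elements $\epsilon,w_1,w_2$ are not zero divisors modulo $I$. It follows that $I=I'\mathcal O$, where $I'=I\cap\mathcal O'$.

Put $N=\mathcal O'/I'$. Then

$$
\mathcal O/(I,w_1)=(N/\epsilon^{4g}N)[[w_2]].
$$

So the divisor $Y_1=\{w=0\}$ of $\overline W$ is, near $p$, equal to $4g$ times the cycle of $(N/\epsilon N)[[w_2]]$. It lies in the smooth space with coordinates $(x,w_2)$, where $\xi$ has distinct nonzero eigenvalues.

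If (12) fails, then $I'\not\subset(x)$, and the Koszul homology groups $H_i(x;N)$ have finite length. Multiplication by $\epsilon$ preserves degrees. Its kernel and cokernel on each of these groups therefore have the same graded dimension. Consequently the graded Euler characteristic of

$$
H_\bullet(x,\epsilon;N)=H_\bullet\big(x,w_2;(N/\epsilon N)[[w_2]]\big)
$$

is zero.

By Lemma 1 and Theorem 4 of Appendix B, every monomial of degree $d-1$ in $h,\sigma$ has integral zero over $Y_1$. The same argument applies to $Y_2=\{\bar w=0\}$. Since $w$ is a homogeneous section of $\ell^2$ and $w\bar w=s\epsilon^{4g}$, we have

$$
[Y_1]\in2\sigma+\mathbb Qh,\qquad [Y_1]+[Y_2]=4gh .
$$

Thus $h$ and $\sigma$ are linear combinations of $[Y_1]$ and $[Y_2]$. Every monomial of degree $d$ in $h,\sigma$ then has integral zero over $\overline W$. This contradicts Lemma 2 and proves (12).

*Comparison with the formal solution.* By the estimates in Proposition 1, $\Phi$ induces a continuous homomorphism

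$$
\mathcal O\to K[w^{\pm1}][[1/a]]
$$

which commutes with $v^{-1}D$. On the successive quotients of the $(1/a)$-adic filtration, this derivation acts as $-w\partial_w$ and has only integer eigenvalues. Since no $\kappa_i$ is an integer, every $x_i$ maps to zero. By (12), so does $I$.

Each element of the ideal of $W$, multiplied by a power of $1/v$, belongs to $I$. It is therefore killed by $\Phi$. ∎

### 2.4. Transcendence of the solutions

*Proof of Theorem 1.* Propositions 1 and 2 show that an invariant variety of positive dimension has zero ideal. This proves statement 1.

For statement 2, expand an algebraic solution in a Puiseux series at infinity. Then $v=O(1/z)$, so $\alpha=O(1)$ and $\alpha'\to0$. By (3), $w\to w_0$ with $w_0^2=s$. Suppose that $w-w_0$ has exact order $z^{-\rho}$, with $\rho>0$. Then $\alpha'=O(z^{-\rho-1})$, while $w-\bar w$ has exact order $z^{-\rho}$. This contradicts (3), so $w=w_0$.

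For statement 3, take a nonconstant solution lying in such a tower. Let $F\subset E$ be the first step at which it becomes algebraic. By statement 1, $E/F$ has transcendence degree at least $2n+2$, so this step is strongly normal.

Take a copy $E'$ of $E$ which is algebraically independent of $E$ over $F$. The solution is not algebraic over $E'$. By strong normality, $EE'$ is generated over $E'$ by constants. Adjoining them one at a time makes the solution algebraic in a step of transcendence degree at most one. This contradicts statement 1.

Finally, let $\delta=0$. Then $\alpha'=-\beta e^y$, and differentiation shows that

$$
(\alpha-1)^2+2\beta e^y(\mathcal L_n-z)
$$

is a first integral. A generic solution on a generic level set has transcendence degree $2n+1$, so statement 1 fails. The case $\beta=0$ follows by $y\mapsto-y$. ∎

## 3. Conclusion

The order of Kudryashov's hierarchy can be lowered exactly in the case $\beta\delta=0$, which is the mKdV-Liouville case of [3] and its reflection. For $\beta\delta\ne0$ there are no exceptional parameter values and no exceptional solutions apart from two constants. In particular, a nonconstant solution of (2) cannot be built from Painlevé transcendents, classical functions and solutions of equations of order at most three. Algebraic relations between distinct solutions are not determined here.

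## Appendix A. Properties of the linearised equations

**Theorem 2.** *The $2n$ roots of $q$ are simple and nonzero, and their $\mathbb Q$-linear span meets $\mathbb Q$ only in $0$.*

*Proof.* With $\nu=4(\kappa^2-1)$ we have

$$
4^nq=\sum_{k=0}^n(-1)^k\binom{2k}{k}\nu^{n-k}.
$$

The $2$-adic valuation of $\binom{2k}{k}$ is the number of ones in the binary expansion of $k$. Write $n=2^{e_1}+\dots+2^{e_r}$ with $e_1>\dots>e_r$. For $j\le r$, the largest $k\le n$ with $j$ ones is $2^{e_1}+\dots+2^{e_j}$. The Newton polygon therefore has sides of length $2^{e_j}$ and slope $2^{-e_j}$.

It follows that, for each $j$, exactly $2^{e_j+1}$ roots $\kappa$ have valuation $-1+2^{-e_j-1}$. The denominator of this valuation equals the number of these roots. Hence they are distinct and form one Galois orbit over $\mathbb Q_2$.

This orbit is stable under $\kappa\mapsto-\kappa$, so every root has trace zero. A rational linear combination of roots also has trace zero, and it cannot be a nonzero rational number. ∎

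**Theorem 3.** *For $w_0\ne0$, the differential Galois group $G$ of (7) over $\mathbb C(z)$ is $Sp_{2g}(\mathbb C)$.*

*Proof.* The equation is self-adjoint of even order, so $G\subset Sp_{2g}$. It has no finite singularity, so $G$ is connected.

Its Fourier transform is the first-order operator $k^2\partial_k+k+k^{2g}+w_0$. Since $w_0\neq0$, the corresponding module over the Weyl algebra is $\mathbb C[k^{\pm1}]e^{\varphi}$, where $\varphi'$ has a double pole at $0$. This module is simple. Thus (7) is irreducible and $G$ is semisimple.

At infinity the exponential factors of the formal solutions are

$$
\exp\Big(\tfrac{2n}{2n+1}\zeta z^{(2n+1)/2n}\Big)\quad(\zeta^{2n}=1),\qquad \exp\big(\pm2\sqrt{w_0z}\big).
$$

The last pair of exponents is rationally independent of the others. The exponential torus, which is contained in $G$, therefore includes all matrices $\mathrm{diag}(t,1,\dots,1,t^{-1})$.

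By Kostant's theorem [20, Theorem 1.2], an irreducible semisimple Lie algebra containing $\mathrm{diag}(1,0,\dots,0,-1)$ is $\mathfrak{sl}$, $\mathfrak{so}$ or $\mathfrak{sp}$. Only the last is contained in $\mathfrak{sp}_{2g}$. ∎

## Appendix B. Two vanishing theorems

The first statement is a form of Bott's residue formula [14] for singular cycles, with the equivariant multiplicity of [15] as its local term.

**Theorem 4.** *Let $Y$ be an effective $m$-dimensional cycle on a compact complex space or orbifold. Let $\xi$ be a vector field with values in a line bundle $L$, tangent to $Y$, which lifts to line bundles $L_1,\dots,L_m$. Assume that $\xi$ has no zero on $Y$ except possibly $p$.*

*Assume also that near $p$ the cycle $Y$ is a multiple of the cycle of an invariant subspace $Y_0\subset\mathbb C^N$, where $\xi$ has linear part $\mathrm{diag}(\omega_1,\dots,\omega_N)$ with all $\omega_j\neq0$. If*

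$$
\chi(t)=\sum_i(-1)^i\operatorname{tr}\Big(e^{-t\xi}\ \Big|\ \mathrm{Tor}_i^{\mathcal O_{\mathbb C^N,p}}(\mathcal O_{Y_0,p},\mathbb C)\Big)
$$

*vanishes identically, then $\int_Yc_1(L_1)\cdots c_1(L_m)=0$.*

*Proof.* Choose Hermitian metrics on the $L_i$, with curvature forms $\Omega_i$. Comparing the lift of $\xi$ with the Chern connection gives smooth sections $\mu_i$ of $L$ such that $\Omega_i+\mu_i$ is closed for $\mathfrak d=\bar\partial-\iota_\xi$.

Away from $p$, choose a smooth $(1,0)$-form $\eta$ with values in $L^{-1}$ and $\iota_\xi\eta=1$. The form $\tau=-\eta\wedge\sum_j(\bar\partial\eta)^j$ satisfies $\mathfrak d\tau=1$. For a cutoff function $\rho$ equal to $1$ near $p$, we have

$$
1=\rho+\bar\partial\rho\wedge\tau+\mathfrak d\big((1-\rho)\tau\big).
$$

Stokes' theorem on $Y$ gives

$$
\int_Y\prod_i\Omega_i=\int_Y(\rho+\bar\partial\rho\wedge\tau)\wedge\prod_i(\Omega_i+\mu_i).
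$$

Near $p$ take $\eta=\sum_j\bar\xi_j\,dx_j/|\xi|^2$, and shrink the support of $\rho$ by dilation. The terms containing some $\Omega_i$ tend to zero, and the dilated cycles converge as currents to the tangent cone $C$. The limit is

$$
e(C)\prod_i\mu_i(p),\qquad e(C)=\int_C(\rho+\bar\partial\rho\wedge\tau_0),
$$

where $\tau_0$ is formed with the linear part of $\xi$.

By Stokes' theorem again, $e(C)$ does not depend on the choices of $\rho$ and $\eta$. It is therefore unchanged by the diagonal torus, and by continuity it is unchanged by Gröbner degeneration. We may thus replace $Y_0$ by a monomial scheme. Passing to the tangent cone and to an initial ideal also leaves $\chi$ unchanged, since Euler characteristics are preserved by the spectral sequence of the filtered Koszul complex.

For a coordinate subspace $\mathbb C^J$, the Bochner–Martinelli formula gives $e(\mathbb C^J)=c/\prod_{j\in J}\omega_j$, with $c$ depending only on $m$. Comparison with the multigraded Hilbert series of the monomial scheme shows that $e(C)$ is a constant multiple of

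$$
\lim_{t\to0}\frac{t^m\chi(t)}{\prod_j(1-e^{-t\omega_j})}=0. \qquad ∎
$$

**Theorem 5.** *Let $(\mathcal E,\nabla)$ be a family as in Section 2.2 over a smooth variety $S$. Suppose that $\hbar=1$ and that (5) holds with fixed $z$ and $s\neq0$. Then $\Theta$ admits a holomorphic connection on $S$.*

*Proof.* Use the coordinate $x=\lambda$ at zero and $x=1/\lambda$ at infinity. Up to a scalar function, $\nabla$ has the local form $\vartheta+A$ with $\vartheta=x^\nu\partial_x$ and $A$ holomorphic. Here $\nu=2$ and $\nu=g+1$, respectively. By (5), $\det A$ has a simple zero at $x=0$ and is independent of the point of $S$ modulo $x^\nu$.

Locally on $S$, a cyclic vector reduces the system to $\vartheta^2\psi=\varphi\psi$, with $\varphi\equiv-\det A \pmod{x^\nu}$. A variation $\dot\varphi$ is induced by the traceless gauge transformation $\dot\psi=\gamma\,\vartheta\psi-\frac12(\vartheta\gamma)\psi$ exactly when

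$$
2\varphi\,\vartheta\gamma+\gamma\,\vartheta\varphi-\tfrac12\vartheta^3\gamma=\dot\varphi .
$$

Since $\nu\ge2$, the left side sends $x^j$ to $(2j+1)\varphi_x(0)x^{j+\nu}$ plus higher terms. It is thus a bijection from $\mathcal O_S[[x]]$ onto $x^\nu\mathcal O_S[[x]]$, and the latter contains $\dot\varphi$.

Consequently, on the formal neighbourhood of each pole, $\mathcal E$ has a unique traceless connection in the $S$-directions which commutes with $\nabla$. By uniqueness it is defined globally on $S$.

Let $P$ be the polar divisor of the relative connection $\nabla/(4\lambda^2)$. Split the Atiyah class of $\mathcal E$ on $S\times\mathbb P^1$ into its components $\mathrm{at}_S$ and $\mathrm{at}_\lambda$. The connection just constructed along $P$ lifts $\mathrm{at}_S$ to

$$
H^1\big(\mathrm{End}\,\mathcal E\otimes\Omega^1_S(-P)\big).
$$

The existence of $\nabla$ says that $\mathrm{at}_\lambda$ maps to zero in

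$$
H^1\big(\mathrm{End}\,\mathcal E\otimes\Omega^1_{\mathbb P^1}(P)\big).
$$

Hence $\mathrm{tr}(\mathrm{at}_S\cup\mathrm{at}_\lambda)=0$. By Grothendieck–Riemann–Roch, the Atiyah class of $\Theta$ in $H^1(S,\Omega^1_S)$ is a constant multiple of the direct image of this class. It vanishes, so $\Theta$ has a holomorphic connection. ∎
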